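\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\hyp}{\mathcal H}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{A Short Proof of the Coloring Oracle Theorem\\ for Average Case Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finding a $2$-coloring of a $2$-colorable $k$-uniform hypergraph is NP-hard for every $k\geq 3$. Marcussen, Pyne, Rubinfeld, Shapira and Tauber [RANDOM'25] showed that on average the problem can nevertheless be solved locally. They constructed an oracle that keeps no memory, always answers according to one legal coloring, and reports the color of any given vertex in average time $O(1)$. Their oracle finds a uniquely colorable subhypergraph and propagates its coloring, and its analysis rests on McDiarmid's inequality.

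We give a short proof of their theorem that needs neither of these. Our oracle repeats a single test on $3k-4$ random vertices. The test is correct by the pigeonhole principle, and its success probability is controlled by Markov's inequality.
\end{abstract}

\section{Introduction}

Coloring is a standard example of a problem that is hard in the worst case and easy on average. This paper concerns its hypergraph version. A \emph{$k$-graph} $\hyp$ on $V=\{1,\ldots,n\}$ is given by a family $E(\hyp)$ of $k$-subsets of $V$, called edges. A coloring $c:V\to\{0,1\}$ is \emph{legal} if no edge is monochromatic, and $\hyp$ is \emph{$2$-colorable}, or \emph{bipartite}, if it has a legal coloring. We write $\T_n$ for the set of bipartite $k$-graphs on $V$. We fix $k\geq 3$, and all implicit constants depend only on $k$.

Lov\'asz \cite{Lovasz} proved that recognizing bipartite $k$-graphs is NP-hard. The average case was first understood for graphs, where Dyer and Frieze \cite{DF} showed that for fixed $d$, a $d$-colorable graph can be $d$-colored in polynomial average time. Person and Schacht \cite{PS} obtained such an algorithm for bipartite $3$-graphs. Lee, Molla and Nagle \cite{LMN} then achieved average time $O(n^k)$ for every $k$, with one proof based on regularity and another, elementary, one. Finally, Marcussen, Pyne, Rubinfeld, Shapira and Tauber \cite{MPRST} showed that constant average time suffices to find the color of any one vertex. Our purpose is to give a simpler proof of this last result.

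\subsection{The Coloring Oracle Theorem}

We start with the model of \cite{MPRST}.

\begin{definition}[Coloring Oracle]
A \emph{coloring oracle} is a randomized algorithm that receives a vertex $u$ of some $\hyp\in\T_n$, may ask whether $k$-sets of its choice are edges of $\hyp$, and always outputs $0$ or $1$. For every $\hyp\in\T_n$, its outputs over any sequence of calls must agree with one legal coloring of $\hyp$. It may store only $o(n)$ bits from one call to the next.
\end{definition}

As usual, an edge query, the choice of a uniformly random vertex, and an operation on $O(\log n)$-bit words each take unit time. Let $T_A(\hyp,u)$ be the expected running time of the oracle $A$ on the vertex $u$ of $\hyp$, and put
\[
T_A(\hyp)=\max_{u\in V}T_A(\hyp,u)\;,\qquad\qquad
T_A(n)=\frac{1}{|\T_n|}\sum_{\hyp\in\T_n}T_A(\hyp)\;.
\]
Thus every input is charged for its slowest vertex. The following is the main theorem of \cite{MPRST}.

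\begin{theorem}\label{thm:main}
For every $k\geq 3$, some coloring oracle $A$ has $T_A(n)=O(1)$ and stores nothing between calls.
\end{theorem}

\subsection{Key Ideas and Comparison to Earlier Work}

The oracle of \cite{MPRST} searches for a fixed uniquely colorable $k$-graph on $10k$ vertices, and links it to vertex $1$ and to $u$ by two steps of color propagation. The analysis shows that this core has many copies, that every copy forces the colors of many vertices, and that every vertex has many edges into every large subset of the opposite color class. These are three separate probabilistic lemmas, two of which use McDiarmid's inequality. We know of no other proof of Theorem \ref{thm:main}. The later work \cite{MPRST2} on graph coloring also propagates from a uniquely colorable core. Our proof departs from this scheme in two ways.

First, \emph{no core has to be colored}. However a set $X$ of $2k-3$ vertices is colored, some $k-1$ of them agree. Hence the vertices that form an edge with all $(k-1)$-subsets of $X$ share a color, although we learn nothing about the individual vertices of $X$. This gives a direct test comparing $u$ with vertex $1$. For $k=3$ the test samples $5$ vertices and makes at most $13$ edge queries, whereas the core of \cite{MPRST} has $30$ vertices and $3150$ edges.

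Second, \emph{repeating the test already gives the tail bound}. Run it $n^{3/2}$ times on a random $k$-graph with a planted coloring. Each $k$-set it queries contains at least two sampled vertices, and there are about $n^2$ pairs of vertices, so a run rarely repeats an earlier query. Each run therefore succeeds with constant probability whatever happened before, and all runs fail with probability $2^{-\Omega(n^{3/2})}$. This is small enough to pay for a union bound over all colorings and for an exhaustive search. One lemma thus replaces the three above.

Several ingredients are borrowed. From \cite{MPRST} we keep the use of vertex $1$ as a reference, the fallback to the lexicographically first coloring, and the count that passes from planted to uniform $k$-graphs. Such passages go back to \cite{DF}. The pigeonhole principle on $2k-3$ vertices also appears in \cite{MPRST}, where it shows that the core is uniquely colorable. Comparing two vertices through their common neighborhood is an older idea. The algorithm of \cite{LMN} uses the size of this neighborhood, which predicts the colors but does not certify them. As we recall it, the $k=3$ case of Claim \ref{claim:mono} below, with any odd cycle in place of a triangle, underlies the work on dense bipartite $3$-graphs in \cite{AKMR,CF}, and we do not regard the claim as new. Deriving a tail bound from the probability that many random tests all fail is the method of Impagliazzo and Kabanets \cite{IK}. None of these papers is needed to follow the proof.

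\subsection{Paper Overview}

Section \ref{sec:test} introduces the test and states Lemma \ref{lem:good}, which says that on almost every input the test often succeeds. Section \ref{sec:oracle} deduces Theorem \ref{thm:main}, and Section \ref{sec:proof} proves Lemma \ref{lem:good}.

\section{A Test for Comparing Two Vertices}\label{sec:test}

For a set $X$ of $2k-3$ vertices, let $\Gamma(X)$ be the set of vertices $v\notin X$ such that $f\cup\{v\}\in E(\hyp)$ for every $(k-1)$-subset $f$ of $X$.

\begin{claim}\label{claim:mono}
Every legal coloring of $\hyp$ is constant on $\Gamma(X)$.
\end{claim}

\begin{proof}
Some $k-1$ vertices of $X$ have the same color. Each vertex of $\Gamma(X)$ forms an edge with them, so it has the other color.
\end{proof}

Set $r=3k-4$. The following procedure takes time $O(1)$, and it either answers $0$ or $1$, or fails.

\begin{algorithm}[H]
\caption{\textsc{Test}$(\hyp,u)$}
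1.\quad Draw $r$ vertices uniformly and independently. \textbf{If} two coincide, or one is $1$ or $u$, fail.\\
\phantom{1.}\quad Let $X$ consist of the first $2k-3$ of them and $Y$ of the last $k-1$.\\
2.\quad \textbf{If} $\{1,u\}\subseteq\Gamma(X)$, answer $0$.\\
3.\quad \textbf{If} $Y\cup\{1\}\subseteq\Gamma(X)$ and $Y\cup\{u\}\in E(\hyp)$, answer $1$.\\
4.\quad Otherwise, fail.
\end{algorithm}

\begin{claim}\label{claim:sound}
Let $c$ be a legal coloring of $\hyp$ with $c(1)=0$. Whenever \textsc{Test}$(\hyp,u)$ answers, its answer is $c(u)$.
\end{claim}

\begin{proof}
In Step 2, Claim \ref{claim:mono} gives $c(u)=c(1)=0$. In Step 3, it shows that all of $Y$ has color $0$, so the edge $Y\cup\{u\}$ forces $c(u)=1$.
\end{proof}

Let $p(\hyp,u)$ be the probability that \textsc{Test}$(\hyp,u)$ answers, and define the constants
\[
q=k\binom{2k-3}{k-1}+1\;,\qquad\qquad \delta=4^{-r}\,2^{-q-2}\;.
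\]

\begin{definition}[Good $k$-Graphs]
Call $\hyp\in\T_n$ \emph{good} if $p(\hyp,u)\geq\delta$ for every $u\in V$, and \emph{bad} otherwise.
\end{definition}

\begin{lemma}\label{lem:good}
For large enough $n$, at most $2^{-2n}|\T_n|$ members of $\T_n$ are bad.
\end{lemma}

\section{The Coloring Oracle}\label{sec:oracle}

The oracle repeats the test, and turns to exhaustive search only after many failures.

\begin{algorithm}[H]
\caption{\textsc{Oracle}$(\hyp,u)$}
1.\quad Run \textsc{Test}$(\hyp,u)$ up to $n^2$ times, independently, and return the first answer.\\
2.\quad \textbf{If} all runs fail, find the lexicographically first legal coloring $c$ of $\hyp$ by exhaustive\\
\phantom{2.}\quad search, and return $c(u)$.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be \textsc{Oracle}, which stores nothing between calls. Fix $\hyp\in\T_n$ and let $c$ be its lexicographically first legal coloring. Exchanging the two colors preserves legality, so $c(1)=0$. By Claim \ref{claim:sound}, $A$ returns $c(u)$ on every call with input $u$. Hence $A$ is a coloring oracle.

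Step 2 takes time $O(n^k2^n)$, so $T_A(\hyp)=O(n^k2^n)$ for every $\hyp$. If $\hyp$ is good, then for every $u$ the expected number of runs is at most $1/\delta$, and Step 2 is reached with probability at most $(1-\delta)^{n^2}$. By Lemma \ref{lem:good},
\[
T_A(n)\leq O(1/\delta)+\Big((1-\delta)^{n^2}+2^{-2n}\Big)\cdot O(n^k2^n)=O(1)\;.\qedhere
\]
\end{proof}

\begin{remark}
The two global algorithms of \cite{MPRST} follow as well. Calling the oracle on every vertex colors $\hyp$ in average expected time $O(n)$. Trying all $n^r$ possible draws in place of the random ones gives a deterministic algorithm. It never searches exhaustively on a good input, so its average time is $O(n^{r+1})=n^{O(k)}$.
\end{remark}

\section{Proof of Lemma \ref{lem:good}}\label{sec:proof}

Let $S\subseteq V$ contain vertex $1$. Call a $k$-set \emph{crossing} if it meets both $S$ and $V\setminus S$, and let $\T_S\subseteq\T_n$ be the set of $k$-graphs that have only crossing edges. In a uniformly random member of $\T_S$, the crossing $k$-sets are edges independently, each with probability $1/2$. Call $S$ \emph{balanced} if $n/4\leq|S|\leq 3n/4$, and put $t=\lceil n^{3/2}\rceil$.

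\begin{lemma}\label{lem:planted}
Let $n$ be large enough in terms of $k$, let $S$ be balanced, and let $u\in V$. If $\hyp$ is uniformly chosen from $\T_S$, then
\[
\mathbb P\big(p(\hyp,u)<\delta\big)\leq(1-\delta)^t\;.
\]
\end{lemma}

\begin{proof}
Choose $\hyp$ and run \textsc{Test}$(\hyp,u)$ on it $t$ times, independently. Let $Z_j$ be the set of vertices drawn in run $j$. Fix $i\leq t$, and condition on the draws of all runs $j<i$ and on the edges of $\hyp$ inside each of the sets $Z_j\cup\{1,u\}$, $j<i$. This determines the outcomes of those runs. We show that run $i$ still answers with probability at least $2\delta$.

Call the draw of run $i$ \emph{fresh} if
\begin{itemize}
\item[$(i)$] it passes Step 1 of the test, with $X\subseteq V\setminus S$ and $Y\subseteq S$, and
\item[$(ii)$] $|Z_i\cap Z_j|\leq 1$ for every $j<i$.
\end{itemize}
As $S$ is balanced, all $r$ vertices land on the sides prescribed in $(i)$ with probability at least $4^{-r}$. Step 1 fails with probability $O(1/n)$. For each $j<i$, the probability that two of the $r$ vertices land in $Z_j$ is at most $r^2(r/n)^2$. So the draw is fresh with probability at least
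\[
4^{-r}-O(1/n)-tr^4/n^2\geq 4^{-r}/2\;.
\]

Fix a fresh draw. If $u\in S$, consider the $k$-sets that must be edges for the condition of Step 2 to hold. If $u\notin S$, consider those for Step 3. In either case there are at most $q$ of them, and by $(i)$ and $1\in S$ they are all crossing. Each contains at least $k-1\geq 2$ vertices of $Z_i$. Since $Z_i$ avoids $1$ and $u$, it follows from $(ii)$ that none of them lies inside a set $Z_j\cup\{1,u\}$ with $j<i$. The conditioning therefore does not affect them, and they are all edges with probability at least $2^{-q}$. Altogether, run $i$ answers with conditional probability at least $4^{-r}2^{-q-1}=2\delta$, as promised.

For a fixed $\hyp$, all $t$ runs fail with probability $(1-p(\hyp,u))^t$. Hence
\[
\mathbb E\big[(1-p(\hyp,u))^t\big]=\mathbb P(\text{all $t$ runs fail})\leq(1-2\delta)^t\leq(1-\delta)^{2t}\;.
\]
If $p(\hyp,u)<\delta$ then $(1-p(\hyp,u))^t>(1-\delta)^t$, so Markov's inequality completes the proof.
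\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Every $\hyp\in\T_n$ lies in some $\T_S$: take $S$ to be the color class of vertex $1$ in a legal coloring. There are fewer than $2^n$ sets $S$, so it suffices to show that each $\T_S$ has at most $2^{-3n}|\T_n|$ bad members when $n$ is large.

If $S$ is balanced, then by Lemma \ref{lem:planted} and a union bound over $u$, the number of bad members is at most
\[
n(1-\delta)^t\,|\T_S|\leq ne^{-\delta n^{3/2}}|\T_n|\leq 2^{-3n}|\T_n|\;.
\]

If $S$ is not balanced, then the whole of $\T_S$ is small. One of $S$ and $V\setminus S$ has more than $3n/4$ vertices, so $\log_2|\T_S|\leq\binom nk-\binom{\lceil 3n/4\rceil}{k}$. Splitting $V$ into two halves shows that $\log_2|\T_n|\geq\binom nk-2\binom{\lceil n/2\rceil}{k}$. Therefore
\[
\log_2\frac{|\T_n|}{|\T_S|}\geq\binom{\lceil 3n/4\rceil}{k}-2\binom{\lceil n/2\rceil}{k}
=\Big((3/2)^k-2+o(1)\Big)\frac{(n/2)^k}{k!}\geq 3n\;,
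\]
where the last step uses $k\geq 3$.
\end{proof}

\end{document}
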